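\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmlinks}{Theorem~\ref{thm:links}}
\newtheorem*{thmex}{Theorem~\ref{thm:examples}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\cut}{\backslash}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MN}{\mathrm{MN}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\sut}{\chi_{sut}}

\title{Morse-Novikov numbers, tunnel numbers, and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the linear handle number of an irreducible sutured manifold with incompressible $R(\gamma)$ by three times the handle number of any non-zero second homology class, plus twice the Thurston norm of the class and a Betti number term. For a knot $K$ in $S^3$ this gives $2\TN(K)\le 3\MN(K)+4g(K)$. An earlier bound of Baker and Manjarrez-Guti\'errez has coefficient $1$ in place of $3$, but it uses the genus of a surface realizing the Morse-Novikov number. We show that passing to the Seifert genus forces a loss: for links in $S^3$ no coefficient below $2$ works, whatever multiples of the genus and the number of components are added.
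\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Morse-Novikov number $\MN(L)$ of an oriented link $L\subset S^3$ measures how far $L$ is from being fibered. Pajitnov \cite{P} showed that it is at most twice the tunnel number $\TN(L)$; see also \cite{CEP}. In the other direction, Baker and Manjarrez-Guti\'errez \cite{BMG} proved that a knot $K$ satisfies
\[2\TN(K)\le \MN(K)+4g_{\MN}(K),\]
where $g_{\MN}(K)$ is the least genus of a Seifert surface that realizes $\MN(K)$. They conjectured that $g_{\MN}$ equals the Seifert genus $g$, and later found counterexamples \cite{BMG2}. This leaves two questions. Is the tunnel number bounded in terms of $\MN$ and the Seifert genus at all? If so, does the same inequality hold? We answer the first positively and, for links, the second negatively.

\subsection{Bounds in terms of the Thurston norm}
Let $(M,\gamma)$ be a connected sutured manifold without toroidal sutures. As in \cite{BMG}, let $h(M,\gamma,0)$ be the least number of handles in a Heegaard splitting. Let $h(M,\gamma,\xi)$ be the least number in a circular Heegaard splitting whose thin surface represents $\xi\in H_2(M,\bdry M)$. Let $d$ be the number of the surfaces $R_+,R_-$ that are empty. For $\xi\ne0$, the main theorem of \cite{BMG} is
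\begin{equation}\label{eq:BMG}
h(M,\gamma,\xi)\le h(M,\gamma,0)-2d\le h(M,\gamma,\xi)+2\chi^h_{(M,\gamma)}(\xi).
\end{equation}
Here $\chi^h_{(M,\gamma)}(\xi)$ is the least sutured characteristic of a thin surface realizing $h(M,\gamma,\xi)$, so it depends on knowing the optimal splittings. We replace it by the sutured Thurston norm $x_\gamma(\xi)\le\chi^h_{(M,\gamma)}(\xi)$, which is the usual Thurston norm when there are no sutures.

\begin{thmmain}
Suppose that $M$ is irreducible and $R(\gamma)$ is incompressible, and let $b$ be the rank of $H_2(M,\bdry M)$. Then every $\xi\neq0$ satisfies
\[h(M,\gamma,0)-2d\le 3h(M,\gamma,\xi)+2x_\gamma(\xi)+4b.\]
\end{thmmain}

The coefficient of the norm is best possible; see Remark~\ref{rem:sharp}. For a link $L$ with $|L|$ components, write $x(L)$ for the Thurston norm of the class of a Seifert surface.

\begin{thmlinks}
A non-split oriented link $L\subset S^3$ satisfies $2\TN(L)\le 3\MN(L)+2x(L)+2|L|$. Every knot $K\subset S^3$ satisfies
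\[\MN(K)\le 2\TN(K)\le 3\MN(K)+4g(K).\]
\end{thmlinks}

Thus, among knots of bounded genus, the Morse-Novikov number and the tunnel number are linearly equivalent.

\subsection{The coefficient of the handle number}
One would most like to have \eqref{eq:BMG} itself with the norm in place of $\chi^h$. That inequality is false, even for link exteriors.

\begin{thmex}
For all $\epsilon>0$ and $C>0$ there is a non-split oriented link $L\subset S^3$ with
\[2\TN(L)>(2-\epsilon)\MN(L)+C\bigl(g(L)+x(L)+|L|\bigr).\]
\end{thmex}

The best coefficient of the handle number therefore lies between $2$ and $3$. We do not determine it. Our examples have several components, and we do not know whether the coefficient $1$ suffices for knots.

\subsection{Methods and earlier work}
Cutting a Heegaard splitting along an incompressible surface, and paying for the resulting annuli, goes back to Johannson \cite{Joh}, Scharlemann and Schultens \cite{SS}, and Schultens \cite{S2}. We start in the same way, using a circular version of thin position \cite{ST,MG,B}. We then modify a norm-minimizing surface within its homology class so that each handle accounts for at most two nested families of its extrema. Finally we reassemble the pieces of $M$ in two different orders and average the results. The averaging keeps the sharp coefficient on the norm.

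The examples rest on the degeneration of Heegaard genus under gluing along a torus, as in Schultens and Weidmann \cite{SW}. We arrange that a circular splitting benefits from the degeneration while no linear splitting does. For this we use barrier surfaces in the spirit of Li \cite{Li} and Bachman \cite{Ba}. The proof of our barrier lemma adapts Hartshorn's distance estimate \cite{H} and Johnson's dichotomy between spanning and splitting \cite{J}.

\section{Terminology}

\subsection{Conventions}
We use the language of \cite[\S2]{BMG}. Manifolds are compact and oriented, and $W\cut S$ is $W$ cut open along $S$. We write $R=R_+\cup R_-$, and regard the annular sutures $A(\gamma)$ as fibered by vertical arcs. A closed curve is \emph{essential in $M$} if it is not null-homotopic. A compression body $A$ may be disconnected and may have vertical boundary. We draw it with its thin boundary $\bdry_-A$ at the bottom and its thick boundary $\bdry_+A$ at the top.

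We use three standard facts about incompressible surfaces, which follow from \cite[\S3]{W}.
\begin{enumerate}
\item[(W1)] In a compression body, one that misses the thick and vertical boundaries is parallel into the thin boundary.
\item[(W2)] In $\Sigma\times I$, suppose that one meets $\bdry\Sigma\times I$ in vertical arcs and has no boundary compression toward the top. If each component meets the top and none is a disk with boundary in the top, then the surface is vertical.
\item[(W3)] In $\Sigma\times I$, one that misses the top and bottom and has essential boundary consists of horizontal surfaces and annuli parallel into $\bdry\Sigma\times I$.
\end{enumerate}

\subsection{Handle indices}
The \emph{index} of a handle decomposition with $c_i$ handles of index $i$ is $c_1+c_2-c_0-c_3$. For a subsurface $E\subset\bdry W$, let $j(W,E)$ be the least index of a decomposition of $W$ built on a collar of $E$. By duality it is unchanged when $E$ is replaced by its complement in $\bdry W$. For a sutured manifold put $j(W)=j(W,R_-)$. Cancelling superfluous $0$-- and $3$--handles gives
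\[j(M)=h(M,\gamma,0)-2d\]
for connected $M$. A compression body has $j(A)=-\chi(A,\bdry_-A)$.

Suppose that $W$ is cut into pieces and the pieces are ordered. A face of a piece $Z$ is \emph{lower} if it lies in $E$ or on an earlier piece, and \emph{upper} otherwise. The \emph{cost} of $Z$ is $j(Z,E_Z)$, where $E_Z$ is the union of its lower faces. Building the pieces in order shows that $j(W,E)$ is at most the total cost.

\subsection{Splittings}
A \emph{splitting} $(F,S)$ of $(M,\gamma)$ consists of a thin surface $F$ and a Heegaard surface $S$ of the sutured manifold $M\cut F$. In $A(\gamma)$ we ask only that $F$ be transverse to the vertical arcs. The surface $S$ divides $M\cut F$ into a compression body $A$ and a dual compression body $B$. The \emph{index} of the splitting is $j(A)+j(B)$. The splitting \emph{carries} $\xi$ if $\xi=\sum w_i[F_i]$ for some positive real weights $w_i$ on the components of $F$. A Heegaard surface is \emph{weakly incompressible} if it has no disjoint compressing disks on opposite sides.

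\subsection{The norm}
Let $T$ be a decomposing surface. After pushing circles in $A(\gamma)$ into $R_+$, we assume that $T$ meets $A(\gamma)$ in vertical arcs. Put $r_\pm=\bdry T\cap R_\pm$. For a component $T_i$, let $d(T_i)$ be the number of the sets $T_i\cap r_\pm$ that are empty, and let $d(T)=\sum d(T_i)$. Set
\[\sut(T)=-\chi(T,r_-)+d(T),\qquad x_\gamma(T)=\sum_i\max\{0,-\chi(T_i,T_i\cap r_-)\}.\]
The first is the sutured characteristic of \cite[\S6.1]{BMG}. The norm $x_\gamma(\xi)$ is the least value of $x_\gamma(T)$ over surfaces representing $\xi$.

\section{Some operations on Heegaard splittings}

\subsection{Disks and balls}
We use two forms of Haken's lemma.

\begin{lemma}\label{lem:haken}
Let $S$ be a Heegaard surface of a sutured manifold $W$.
\begin{enumerate}
\item \cite[Lemma 1.1]{CG} If an essential curve of $R_\pm$ bounds a disk in $W$, then it bounds a disk that meets $S$ in one circle.
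\item \cite[Theorem 1.3]{Sch} If $W$ has no sutures and $D$ is any properly embedded disk, then $S$ can be isotoped to meet $D$ in at most one circle. Consequently $j(W\cut D)\le j(W)-1$.
\end{enumerate}
\end{lemma}

A handle decomposition of a ball built on the empty set has index $2(c_1-c_0)+1\ge-1$. The same holds dually. Hence replacing a subdivided ball by a single $0$-- or $3$--handle never raises the index. We call this \emph{absorbing} the ball.

\subsection{Thin splittings}
From here through Section~\ref{sec:main}, $M$ is connected and irreducible, $R$ is incompressible, and $\xi\ne0$. Take a surface realizing $x_\gamma(\xi)$. Compress it, cap off trivial boundary curves, and discard spheres and boundary-parallel disks. This gives an incompressible surface $T_0$ realizing $x_\gamma(\xi)$ whose closed boundary curves in $R$ are essential in $M$.

\begin{lemma}\label{lem:thin}
There is a splitting $(F,S)$ that carries $\xi$, has index at most $h(M,\gamma,\xi)$, and satisfies the following, after an isotopy of $T_0$.
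\begin{enumerate}
\item $\bdry F\cap R$ is disjoint from $\bdry T_0$ and consists of parallel copies of components of $\bdry T_0\cap R$.
\item $F$ is incompressible, and no component of $F\cup S$ is a sphere.
\item Each component of $S$ is weakly incompressible in $M\cut F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A splitting realizing $h(M,\gamma,\xi)$ gives a Morse map $f\colon M\to S^1$ dual to $\xi$ with one critical point for each handle; see \cite{Go}. It has a gradient-like field that enters along $R_-$, exits along $R_+$, and is vertical on $A(\gamma)$. Isotope $T_0$ to meet $A(\gamma)$ in flow lines.

The Pontryagin map $f'\colon R\to S^1$ of a parallel copy of $\bdry T_0\cap R$ is homotopic to $f|_R$. Add a collar $R\times[0,1]$ to $M$, and extend $T_0$ as a product. Extend $f$ by a homotopy from $f|_R$ to $f'$, plus $\pm Nt$ on $R_\pm\times[0,1]$. For a large integer $N$ there are no new critical points. A generic level of the extended map is the thin surface of a splitting that carries $\xi$, satisfies (1), and has index at most $h(M,\gamma,\xi)$.

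Among all splittings with these three properties, minimize the multiset of the numbers $2-\chi(S_i)$ over the components of $S$. Multisets are listed in decreasing order and compared lexicographically. Each operation below preserves the three properties and lowers the multiset.

If $F$ has a sphere component, delete it and everything in the ball it bounds, and absorb the ball. So $F$ has no spheres. Then $S$ has none either, since a piece with a spherical Heegaard surface would have spherical thin boundary or be $S^3$.

Suppose that $F$ compresses into a component $W$ of $M\cut F$. The boundary of the disk is essential in $R_\pm(W)$, because the closed curves of $\bdry F\cap R$ are essential in $M$. By Lemma~\ref{lem:haken}(1) we may take the disk to meet $S$ in one circle. Move a neighborhood of the disk across $F$. This compresses $F$ and the thick surface of $W$, and leaves the other thick surfaces and the index unchanged.

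Suppose that the thick surface of $W$ has disjoint compressing disks on opposite sides. Untelescope as in \cite{ST}: the new thick surfaces are its compressions along each disk, and the new thin surface is its compression along both. The index is unchanged. The new thin surface is homologous to the union of the components of $F$ on the bottom of $W$. Give it a small weight, and subtract that weight from each of those components. Then the splitting still carries $\xi$.
\end{proof}

\subsection{Placing a surface}
Fix a splitting as in Lemma~\ref{lem:thin}. A surface $T$ representing $\xi$ is \emph{placed} if it is transverse to $F\cup S$, has no sphere components, and satisfies:
\begin{enumerate}
\item[(P1)] $x_\gamma(T)=x_\gamma(\xi)$;
\item[(P2)] $\bdry T\cap\bdry F\cap R=\emptyset$, and $T$ meets the sutures of $M\cut F$ in vertical arcs of $A(\gamma)$;
\item[(P3)] every closed curve of $T\cap F$, $T\cap S$ and $T\cap R$ is essential in $M$.
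\end{enumerate}
No component of such a surface is a disk with boundary in $R$, so $x_\gamma(T)=-\chi(T,r_-)$.

\begin{lemma}\label{lem:placed}
A placed surface exists.
\end{lemma}

\begin{proof}
We follow \cite[Lemma 6]{S1}. Both $T_0$ and $F$ are incompressible, so an isotopy removes the curves of $T_0\cap F$ that are null-homotopic in $M$. Sweep out a component of $M\cut F$ by copies $S_t$, $0<t<1$, of its thick surface, generically with respect to $T_0$.

A null-homotopic curve of $T_0\cap S_t$ bounds a disk in $T_0$, and this disk misses $F$. If some such curve is essential in $S_t$, then an innermost one bounds a compressing disk for $S_t$. Label $t$ with the side, $A$ or $B$, containing that disk. By (P2), each closed curve of $T_0$ on the thin boundary lies in $F$ or in $R$, so it is essential in $M$. Thus only the label $A$ can occur near $t=0$, and only $B$ near $t=1$.

By weak incompressibility no level has both labels. Nor can the label switch at a single tangency, since the closed curves just before and just after it can be made disjoint on $S$. So some regular level has no label. There the null-homotopic curves are trivial in both surfaces, and an isotopy removes them.
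\end{proof}

A placed surface is \emph{tight} if it minimizes $(|T\cap F|,|T\cap S|)$ lexicographically.

\begin{lemma}\label{lem:tight}
There is an incompressible tight surface $T$. Every component of $T\cap A$ or $T\cap B$ that misses $S$ is a whole component of $T$, and is parallel into the thin boundary.
\end{lemma}

\begin{proof}
By (P1) and (P3), a compressible component of a tight surface is a torus. It is null-homologous and may be discarded. So take $T$ incompressible. By (P3), $T\cap A$ and $T\cap B$ are then incompressible in $A$ and $B$.

By (W1), a component of $T\cap A$ that misses $S$ is parallel to a subsurface $P\subset\bdry_-A$. By (P2), $P$ is a union of subsurfaces $P_F\subset F$ and $P_R\subset R_-$ that meet along closed curves of $\bdry F$. These curves and $\bdry P$ are essential in $M$, so $\chi(P_R)\le0$.

Suppose that the component has a boundary curve on $F$. Replace it by a copy of $P_F$ pushed across $F$, discarding $P_R$. Extend the new boundary curves, which are parallel to curves of $\bdry F$, vertically down to $R_-$. Treat all components inside the region of parallelism in the same way. The result is a placed surface with fewer curves on $F$, a contradiction. The argument for $B$ is the same.
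\end{proof}

\section{Surfaces in compression bodies}

Let $T$ be as in Lemma~\ref{lem:tight}, and let $Q$ be the union of the components of $T\cap A$ that meet $S$. The other components of $T\cap A$ may be isotoped into a collar of $\bdry_-A$ in which $Q$ is vertical. We set that collar aside and build the rest of $(A,Q)$ in layers. The same discussion applies to $B$, turned upside down.

\subsection{Layers}
A \emph{start} is a product containing a vertical surface, together with some solid tori that miss the surface. At any stage let $\Sigma$ be the top of the compression body built so far, and let $\Gamma\subset\Sigma$ be the top boundary of the surface. There are three kinds of layers, in each of which $\Gamma$ is otherwise extended vertically.
\begin{itemize}
\item A \emph{handle} is a $1$--handle with feet in $\Sigma-\Gamma$.
\item A \emph{band} is a saddle along an arc $\beta\subset\Sigma$ that meets $\Gamma$ in its endpoints, compatibly with the orientation. It undoes a boundary compression.
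\item A \emph{plateau} is a new component, obtained by pushing the interior of a connected subsurface $P\subset\operatorname{int}\Sigma-\Gamma$ down from the top of the layer. Its orientation gives it a sign. We require the curves of $\bdry P$ to be essential in $M$, so that $\chi(P)\le0$.
\end{itemize}
The number of handles is always $j(A)$. A \emph{stack} is a family of nested plateaus $P_1\supset\dots\supset P_k$ with non-empty boundary and the same sign, inserted in one layer with $P_1$ lowest. A surface in $A$ is \emph{standard} if it is built from a start using handles, bands, closed plateaus, and at most $2j(A)$ stacks.

\begin{lemma}\label{lem:movie}
The pair $(A,Q)$ is built from a start using handles, bands, and annular plateaus. At every stage the closed curves of $\Gamma$ are essential in $M$.
\end{lemma}

\begin{proof}
We work downward. Throughout, the components of $Q$ are $\pi_1$--injective in $T$, each meets the top, and none is a disk with boundary in the top. This implies the last assertion. Also no component of $A$ is a ball with empty thin boundary.

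Suppose that $Q$ has a boundary compressing disk $E$ toward the top. If the component it meets is not an annulus with both boundary curves in the top, boundary compress. This removes a band and creates no forbidden disk.

If the component is such an annulus $\alpha$, the frontier of $\nbhd(\alpha\cup E)$ contains a disk $D$ disjoint from $Q$. If $D$ is inessential, then $\alpha$ is an innermost plateau, and we remove it. Otherwise we cut along $D$, removing a handle. This last case does not occur in a solid torus, because the core of $\alpha$ is essential and misses $D$. So no ball is created.

If there is no such disk $E$, an outermost arc argument makes $Q$ disjoint from a complete system of meridional disks. Cut along one of them in a component of $A$ that is not a solid torus, if there is one. Otherwise we have reached a start, by (W2). Each step lowers $(j(A),-\chi(Q,Q\cap\bdry_-A),|Q|)$ lexicographically, so the process ends.
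\end{proof}

\subsection{Standard surfaces}
There is no useful bound on the number of plateaus in Lemma~\ref{lem:movie}. We obtain one by postponing each plateau until a handle is attached above it.

\begin{lemma}\label{lem:lazy}
There is a surface $Q'\subset A$ with $\bdry Q'=\bdry Q$ and $\chi(Q')\ge\chi(Q)$ that is homologous to $Q$ rel boundary. It is obtained from a standard surface by finally inserting some plateaus with non-empty boundary.
\end{lemma}

\begin{proof}
Follow the layers of Lemma~\ref{lem:movie}. At each stage we keep two pieces of data. The first is a surface $Q^s$, with top boundary $\Gamma^s\subset\Gamma$, built with at most two stacks for each handle so far. The second is a locally constant function $\phi\colon\Sigma-\Gamma\to\Z$. It vanishes near $\Gamma^s\cup\bdry\Sigma$, and as a $2$--chain it has boundary $\Gamma-\Gamma^s$.

The \emph{tail} consists of a positive plateau for each component of each set $\{\phi\ge m\}$, and a negative plateau for each component of each set $\{\phi\le-m\}$, where $m\ge1$. Any two of these plateaus are either disjoint, or nested and of the same sign. We maintain that the union of $Q^s$ and the tail has the same boundary and relative homology class as the current surface, and no smaller Euler characteristic. Initially $Q^s$ is the start and $\phi=0$. Whenever the tail contains a closed plateau, we move it to $Q^s$ and adjust $\phi$.

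\emph{An annular plateau $P$.} Add $\pm1$ to $\phi$ on $P$. One of the sets defining the tail gains or loses an annulus, so the Euler characteristic is unchanged.

\emph{A band with both ends on $\Gamma^s$.} Then $\phi=0$ along $\beta$, and we add the band to $Q^s$.

\emph{A band with neither end on $\Gamma^s$.} By the compatibility of orientations, $\phi$ has the same value just beyond the two ends of $\beta$. Give $\phi$ that value on a neighborhood of $\beta$. One of the sets defining the tail gains a band or is cut along an arc. So the Euler characteristic drops by at most one.

\emph{A band with exactly one end on $\Gamma^s$.} Then $\phi=0$ along $\beta$, so $\beta$ ends on an outermost plateau $P$ from outside. The surface $P$ consists of one disk and $1-\chi(P)$ bands, and $\beta$ joins that disk to $Q^s$. Hence the band sum of $Q^s$ and $P$ is obtained from $Q^s$ by $1-\chi(P)$ bands. Take it as the new $Q^s$, and remove $P$ from the tail.

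\emph{A handle.} The plateaus of the tail that contain the first foot form a stack, if there are any. So do those that contain the second foot but not the first. Move these two stacks to $Q^s$, and then attach the handle. No remaining plateau contains one that was moved, so the new $\phi$ again vanishes near $\Gamma^s$.

At the end, let $Q'$ be the union of $Q^s$ and the tail.
\end{proof}

\begin{prop}\label{prop:standard}
There is a placed surface that is standard in both $A$ and $B$, apart from whole components that lie in collars of the thin boundaries and are parallel into them.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:lazy} in $A$ and in $B$. The resulting surface represents $\xi$ and has the same intersection with $F\cup S\cup\bdry M$ as $T$. It has no spheres, by (P3) and because no closed plateau is a sphere. Its Euler characteristic is no smaller, so it is placed and tight. If either tail were non-empty, pushing an innermost plateau across $S$ would contradict tightness.
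\end{proof}

\section{A lower bound in terms of the norm}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $(M,\gamma)$ be a connected irreducible sutured manifold without toroidal sutures and with $R(\gamma)$ incompressible. Let $\xi\in H_2(M,\bdry M)$ be non-zero. Then there is a surface $T$ with homologically independent components such that $-\chi(T,r_-)\le x_\gamma(\xi)$ and
\[h(M,\gamma,0)-2d\le 3h(M,\gamma,\xi)+2\sut(T).\]
In particular, if $b$ is the rank of $H_2(M,\bdry M)$, then
\[h(M,\gamma,0)-2d\le 3h(M,\gamma,\xi)+2x_\gamma(\xi)+4b.\]
\end{theorem}

\begin{proof}
Let $T$ be a minimal union of components of the surface in Proposition~\ref{prop:standard} such that $\xi=\sum w_i'[T_i]$ with all $w'_i>0$. The classes $[T_i]$ are linearly independent, since a relation would let us drop one. Deleting components only deletes layers and shortens stacks, so $T$ still has the form described in the proposition. Also $-\chi(T,r_-)\le x_\gamma(\xi)$ and $d(T)\le2b$. Thus the second inequality follows from the first.

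\medskip
\noindent{\bf Two orders.}
Since $\sum w_i[F_i]=\sum w_i'[T_i]$, there is a locally constant real function $\ell$ on $M-(F\cup T)$ that rises by $w_i$ across $F_i$ and falls by $w_i'$ across $T_i$. Slice $M\cut F$ into the layers of $A$ and $B$, listed from bottom to top. Give each component of $T$ that is parallel into a thin boundary its own layer. The surface $T$ cuts the layers into pieces.

In the \emph{first order}, the pieces are sorted by $\ell$, and then by layer. The bottom of each piece is then a lower face and its top is an upper face.

For the \emph{second order}, thicken $T$ and split the thickening into two parallel copies of $T\times I$. The \emph{early} copy lies against the faces on $T$ that were upper in the first order. The \emph{late} copy lies against those that were lower. Build the early copy first, then the pieces in the same order as before, and then the late copy. Each face on $T$ is now lower in exactly one of the two orders.

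Take a minimal handle structure on $T$ relative to $r_-$. Its $i$--handles give $i$--handles of the early copy and $(i+1)$--handles of the late copy. So the late copy costs at most
\begin{equation}\label{eq:late}
-\chi(T,r_-)+2\,\#\{\text{components of $T$ that miss } r_-\},
\end{equation}
and the early copy costs at most the same expression with the components that miss $r_+$. The sum is $2\sut(T)$. Suppose that we remove a \emph{hole} $P\times I$ from the late copy, with $P\subset\operatorname{int}T$, and build it earlier. The new sides $\bdry P\times I$ are lower faces, so they play the role of $r_-$. Hence the bound \eqref{eq:late} drops by at least $-\chi(P)$. The same holds dually for the early copy.

\medskip
\noindent{\bf The cost of a layer.}
We estimate the sum of the costs of each layer of $A$ in the two orders. The estimates for $B$ follow by duality. A product piece costs nothing, whichever of its vertical faces are lower. So a start costs $0$, and a handle costs $1$ in each order.

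In any other layer, one order is \emph{direct}: each saddle or horizontal part of $T$ is a lower face of the piece above it. The other order is \emph{reversed}. For a stack this uses that all its plateaus have the same sign. In the direct order every piece is a collar of its lower faces, and the layer costs $0$. It remains to consider the reversed order.

For a band, the piece above the saddle needs a $1$--handle and the piece below needs a $2$--handle. The layer costs at most $2$.

For the other layers we use two estimates. Let $P$ be a connected surface with non-empty boundary. The product $P\times I$ costs at most $-\chi(P)$ if all of its faces are upper, or all are lower. A product $U\times I$ whose lower faces are $U\times0$ and $P\times1$, where $P\subset U$, costs at most $2-\chi(P)$. Indeed it is built with one $1$--handle and $1-\chi(P)$ $2$--handles.

Suppose that the layer contains a whole component $T_i$. If $T_i$ is parallel into the bottom and has boundary, the two pieces cost $-\chi(T_i)$ and $2-\chi(T_i)$. If it is closed, they cost $2-\chi(T_i)$ each. In both cases the layer costs at most $2d(T_i)-2\chi(T_i)$.

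Now consider a stack $P_1\supset\dots\supset P_k$. We claim that it costs at most $2-2\sum\chi(P_i)$. The piece below $P_1$ costs at most $2-\chi(P_1)$.

Suppose that the reversed order is the first. Merge all the pieces above $P_1$ into one product $P_1\times I$, and build it before everything else. This changes the status of no face of any other piece. The total is at most $2-2\chi(P_1)$, which proves the claim in this case.

Suppose that the reversed order is the second. Then the late copy lies just above each $P_i$. For each $P_i$ that is not an annulus, remove a hole over its horizontal part and add the hole to the piece above. This saves at least $-\sum\chi(P_i)$ in \eqref{eq:late}, and we credit the saving to this layer. The piece above $P_k$ is a collar of its bottom or a solid torus with no lower faces, so it costs $0$. For $i<k$, consider the piece between $P_i$ and $P_{i+1}$.
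\begin{itemize}
\item If $P_i$ is an annulus, then $P_{i+1}$ is a parallel annulus and the piece costs $0=-\chi(P_{i+1})$.
\item Otherwise its bottom and $P_{i+1}$ are its lower faces, and it costs at most $2-\chi(P_{i+1})$.
\end{itemize}
After the saving is subtracted, the total is at most
\[2+2\,\#\{i: P_i\text{ is not an annulus}\}\le 2-2\sum\chi(P_i).\]
This proves the claim.

\medskip
\noindent{\bf The total.}
Each band lowers the Euler characteristic of $T$ by one. There are $j(A)$ handles and at most $2j(A)$ stacks in $A$. So in the two orders together the layers of $A$ cost at most
\[6j(A)-2\chi(T\cap A,\,T\cap\bdry_-A)+2\sum d(T_i),\]
where the sum is over the components of $T$ that occupy a single layer of $A$. The corresponding bound holds for $B$. Relative Euler characteristic is additive over layers, and is the same whether measured from the top or from the bottom. Adding the early and late copies, we obtain
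\[2j(M)\le 6\bigl(j(A)+j(B)\bigr)-2\chi(T,r_-)+2d(T)+2\sut(T)\le 6h(M,\gamma,\xi)+4\sut(T).\qedhere\]
\end{proof}

\begin{remark}\label{rem:sharp}
A closed surface bundle with fiber of genus $g\ge2$ and monodromy of large translation distance has Heegaard genus $2g+1$ \cite{BS}. For the class $\xi$ of the fiber, $h(M,\gamma,\xi)=0$ and $h(M,\gamma,0)-2d=4g=2x_\gamma(\xi)+4$. So Theorem~\ref{thm:main} is an equality for such bundles with $b=1$.
\end{remark}

\section{Bounds for knots and links}

Let $M$ be the exterior of an oriented link $L\subset S^3$, with $R_+=\bdry M$, and let $\xi$ be the class of a Seifert surface. Then $j(M)=2\TN(L)$ and $h(M,\gamma,\xi)=\MN(L)$ by \cite[\S7.1]{BMG}.

\begin{theorem}\label{thm:links}
A non-split oriented link $L\subset S^3$ satisfies $2\TN(L)\le 3\MN(L)+2x(L)+2|L|$. Every knot $K\subset S^3$ satisfies
\[\MN(K)\le 2\TN(K)\le 3\MN(K)+4g(K).\]
\end{theorem}

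\begin{proof}
The unknot is immediate. Otherwise Theorem~\ref{thm:main} applies. Closed surfaces in $M$ are null-homologous in $H_2(M,\bdry M)$, so $T$ has at most $|L|$ components, each with $d(T_i)=1$. Hence $\sut(T)\le x(L)+|L|$. For a non-trivial knot, $x(K)=2g(K)-1$. The first inequality for knots is Pajitnov's \cite{P}.
\end{proof}

\begin{cor}
On any family of knots of bounded genus, $\MN$ is bounded if and only if $\TN$ is. In particular, the genus one knots of unbounded tunnel number considered in \cite[Corollary 7.9]{BMG} have unbounded Morse-Novikov number, as was expected there. \qed
\end{cor}

\section{Links with large tunnel number}

For a connected manifold $W$ without sutures, let $j^*(W)$ be the least value of $j(W)$ over all assignments of its boundary components to $R_-$ and $R_+$. A Heegaard surface of genus $g$ has index $2g-2+\frac12\chi(\bdry W)$. If $\bdry W$ is non-empty and has no spheres, then $j^*(W)\ge0$. Dehn filling does not raise the index, since a solid torus costs $0$.

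\subsection{Barriers}
Say that a closed surface $\Sigma$ \emph{divides} $W$ if it separates $W$ into $W_-\supset R_-$ and $W_+\supset R_+$, with each component of $\Sigma$ adjacent to both. Its \emph{index} is $j(W_-,R_-)+j(W_+,\Sigma)$. Compressing $\Sigma$ along a disk moves a handle from one side to the other. By Lemma~\ref{lem:haken}(2), this does not raise the index.

\begin{lemma}\label{lem:barrier}
For every $g$ there is a number $D(g)$ with the following property. Let $W$ contain $\Phi\times[0,1]$, where $\Phi$ is a closed connected $\pi_1$--injective surface of genus at least $3$. Suppose that the product meets $\bdry W$ exactly in annular neighborhoods of essential curves $\alpha\times0$ and $\beta\times1$, whose distance in the curve complex of $\Phi$ exceeds $D(g)$. Let $S$ be a Heegaard surface of $W$ of genus at most $g$. Then $W$ is divided by a surface that has $\Phi\times\frac12$ as a component, and whose total genus and index are at most those of $S$.
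\end{lemma}

\begin{proof}
Write $\Phi_t=\Phi\times t$. Take a sweepout $S_s$, $0<s<1$, that is generic with respect to the levels $\Phi_t$ as in \cite{RS}. Thus each $S_s$ has finitely many tangencies with the levels, at most two with any one level, and each is a center, a saddle, or a birth-death point.

We claim that for every $s$, some level $\Phi_t$ meets $S_s$ transversely in curves that are all trivial in $\Phi_t$. If not, choose an essential curve at each regular level. The curves near $t=0$ miss $\alpha$, and those near $t=1$ miss $\beta$. At a singular level the chosen curve moves a distance of at most $2$, since a graph with at most two $4$--valent vertices cannot fill $\Phi$. So we obtain many pairwise non-isotopic curves, each at distance at least $2$ from both $\alpha$ and $\beta$. They are disjoint on $S_s$, and essential there because $\Phi$ is $\pi_1$--injective. For $D(g)$ large, two of them cobound an annulus in $S_s$.

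Intersect this annulus with regular levels near $t=0$ and $t=1$. Curves that are trivial in the annulus are trivial in $\Phi$, and a homotopy removes them. If no curve remains, the two ends of the annulus are isotopic in $\Phi$. Otherwise one end is isotopic to a curve that misses $\alpha$ or $\beta$. Both are contradictions, and the claim follows.

A level as in the claim lies, outside of some disks, either below $S_s$ or above it. Each alternative holds for an open set of $s$. The first holds near $s=1$ and the second near $s=0$. Hence for some $s$ there is a level $\Phi_{t_1}$ of the first kind and a level $\Phi_{t_2}$ of the second.

Compress $S_s$ along innermost disks in these two levels until it misses them. It then separates them. Compress further inside the product between them until no compression is possible. Some component in that product is not a sphere, and so it is parallel to $\Phi$.
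\end{proof}

\subsection{A block}
Fix an even integer $a\ge2$ and put $e=3a$. Let $H$ be a handlebody of genus $e$ with boundary $\Phi$. Write $H=(\Phi\times[0,1])\cup H^+$, where $\Phi=\Phi\times0$ and $F=\Phi\times1=\bdry H^+$.

\medskip
\noindent{\bf The piece $Y$.}
Let $\Lambda=(\Z/3)^{a-1}\rtimes\Z/2$, where $\Z/2$ acts by inversion. This group has rank $a$ and is generated by involutions $\rho_1,\dots,\rho_a$. Choose disjoint curves $x_1,\dots,x_a\subset\Phi$ with connected complement, and drill out the curves $x_i\times\frac12$. Recording $\rho_i$ at each crossing of $x_i\times[\frac12,1]$ defines a homomorphism from the fundamental group of the complement to $\Lambda$. It is trivial on $\pi_1\Phi$ and onto on $\pi_1F$.

Tilt each curve into $1$--bridge position with respect to $\Phi\times\frac12$. For each $i<a$, insert three half twists between strands of $x_i$ and $x_{i+1}$, along disjoint arcs in this level. The result is a knot $J_Y$ in $a$--bridge position. Put $Y=(\Phi\times[0,1])\cut J_Y$. A product of two involutions in $\Lambda$ has order dividing $3$. So, as with Fox colorings, the homomorphism survives the twisting. We obtain
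\[\rho\colon\pi_1Y\to\Lambda,\qquad \rho(\pi_1\Phi)=1,\qquad\rho(\pi_1F)=\Lambda.\]

The bridge surface cuts $Y$ into halves $Y^-$ and $Y^+$. Each consists of a product and $a$ solid tori, each solid torus joined to the product by a $1$--handle. Each solid torus meets $\bdry\nbhd(J_Y)$ in an annulus, which is longitudinal in the solid torus and meridional for $J_Y$.

\medskip
\noindent{\bf The piece $Z$.}
In a solid cylinder $V$, let $c_1,\dots,c_a$ be parallel circles on the side. Let $J_Z$ be a coaxial circle in the interior, bounding a flat disk $\Delta$. Join the $c_i$ to $J_Z$ by annuli of revolution that meet only along $J_Z$. They cut $V$ into $a-1$ solid tori and a central ball containing $\Delta$.

Realize $H^+$ by attaching $e$ $1$--handles to $V$ away from the $c_i$. Use $a-1$ of them to join the solid tori to the central ball, one to join the ends of $V$, and attach the rest to the central ball. Then $\Sigma_Z=F\cut\bigcup c_i$ is connected of genus $e-a=2a$.

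Let $Z$ be a regular neighborhood in $H^+$ of $F$, the annuli and $J_Z$, with a smaller neighborhood of $J_Z$ removed. The remainder of $H^+$ is a handlebody $H'$ of genus $e$. Put $\Phi'=\bdry H'$.

The manifold $Z$ is the union of $\Sigma_Z\times I$ and a collar of $\bdry\nbhd(J_Z)$, glued along the $2a$ parallel annuli $\bdry\Sigma_Z\times I$. The annuli between these lie alternately in $F$ and $\Phi'$. Let $c_1',\dots,c_a'$ be the cores of those in $\Phi'$. Their complement in $\Phi'$ is connected, so they are independent in $H_1(\Phi')$. The surface $\Sigma_Z\times\frac12$, extended across the collar, cuts $Z$ into products $Z^-\cong F\times I$ and $Z^+\cong\Phi'\times I$. Each meets $\bdry\nbhd(J_Z)$ in $a$ annuli with the slope of $\bdry\Delta$.

\medskip
\noindent{\bf The block $X$.}
The pieces $Y$ and $Z$ already meet along $F$. Glue them also along their boundary tori, matching the annuli of $Y^\pm$ with those of $Z^\pm$. Call the result $X$, and call the resulting torus $T$. Then $\bdry X=\Phi\sqcup\Phi'$. Write $F_Y$ and $F_Z$ for the two copies of $F$ in $X\cut F=Y\cup_TZ$.

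\begin{lemma}\label{lem:block}
The manifolds $X$ and $X\cut F$ are irreducible, and $\Phi$, $F$ and $\Phi'$ are $\pi_1$--injective in $X$. There is a knot $K^*\subset X$, meeting each of $F$ and $T$ once, with the following properties.
\begin{enumerate}
\item The sutured manifold $(X\cut K^*)\cut F$, with $R_-$ coming from $\Phi\cup F_Z$, is built with $2a$ handles.
\item An integral surgery on $K^*$ turns $X\cup H'$ into $H$, fixing the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
The homomorphism $\rho$ shows that $J_Y$ does not lie in a ball. So $Y$ is irreducible with incompressible boundary. The same holds for $Z$. Indeed it is a union of products along incompressible annuli, and $\pi_1Z$ is the group of a graph of groups with vertex groups $\pi_1F$ and $\pi_1T$, or equally $\pi_1\Phi'$ and $\pi_1T$. This gives the first statement.

Attaching a solid torus along a longitudinal annulus does not change a manifold. So $Y^-\cup Z^-$ is $(\Phi\sqcup F_Z)\times I$ with $a$ $1$--handles, and similarly for $Y^+\cup Z^+$. These form a Heegaard splitting of $X\cut F$ with $2a$ handles.

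Start an arc on $c_1\subset F_Z$. Run it vertically through $Z^-$, across $T$, and through a solid torus of $Y^-$ to the Heegaard surface. Continue by a vertical arc of the compression body $Y^+$ to the corresponding point of $F_Y$. This closes up to $K^*$, and drilling it out requires no further handles. This proves (1). Note that $K^*$ misses $\Delta$.

For (2), let $\mathcal B$ be a ball neighborhood of $\nbhd(J_Z)\cup\Delta$ in $H^+$. Then $\mathcal B\cut J_Z$ is a punctured solid torus with meridian $\bdry\Delta$. Gluing it to $Y$ refills $\nbhd(J_Y)$, apart from a ball. Hence $X\cup H'$ is $H\#(S^1\times S^2)$, and $K^*$ meets the sphere $\bdry\mathcal B$ once. Integral surgery turns a neighborhood of $K^*\cup\bdry\mathcal B$ into a ball.
\end{proof}

Thus the two halves of the block share their handles in a circular splitting. The next lemma shows that they cannot do so once $F$ is a level of a linear one.

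\begin{lemma}\label{lem:expensive}
Suppose that $F\sqcup G$ divides $X$, with $R_-=\Phi$ and $R_+=\Phi'$, and that $G$ has total genus less than $2a$. Then its index is at least $4a-2$.
\end{lemma}

\begin{proof}
By compressing and absorbing balls, we may assume that $G$ is incompressible in $X\cut F$ and has no spheres. Isotope $G$ to meet the annuli $\bdry\Sigma_Z\times I$ minimally. By (W3), its intersection with $\Sigma_Z\times I$ consists of copies of $\Sigma_Z$. These have genus $2a$, so there are none.

Therefore $G$ lies in the interior of $Y^*$, the union of $Y$ and the collar of $T$ in $Z$. The component $Z'$ of $W_+$ containing $\Phi'$ contains $\Sigma_Z\times I$, $F_Z$, and a collar of the torus boundary of $Y^*$. Consequently $W_-\subset Y^*\cong Y$ and $F_Y\subset W_-$. A surface separating $\Phi$ from $F_Y$ in $Y$ has genus at least $e$. So $\Phi$ and $F_Y$ lie in the same component $Y'$ of $W_-$.

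Take minimal handle decompositions of $W_-$ and $W_+$, with no superfluous $0$--handles. The group $\pi_1Y'$ is generated by $\pi_1\Phi$ and one element for each $1$--handle. Since $\rho$ kills $\pi_1\Phi$ and maps $\pi_1Y'$ onto $\Lambda$, there are at least $a$ $1$--handles in $Y'$.

In the collar of the torus, $c_1'$ is joined to each other $c_i'$ by an annulus. These annuli have independent boundaries, so $H_2(Z',\Phi')$ has rank at least $a-1$. By duality $Z'$ has at least $a-1$ $1$--handles.

Every other component has $c_1\ge c_0$, since none has spherical boundary. Finally $\chi(X,\Phi)=0$, so the index is $2(c_1-c_0)\ge2(2a-1)$.
\end{proof}

\subsection{The links}

\begin{theorem}\label{thm:examples}
For all $\epsilon>0$ and $C>0$ there is a non-split oriented link $L\subset S^3$ with
\[2\TN(L)>(2-\epsilon)\MN(L)+C\bigl(g(L)+x(L)+|L|\bigr).\]
\end{theorem}

\begin{proof}
Fix $k\ge1$. Start with a genus $e$ Heegaard splitting $S^3=H_0\cup H$. Replace $H$ by $X\cup H'$, then do the same to $H'$, and so on $k$ times. This gives a closed manifold
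\[M_0=H_0\cup_{\Phi_0}X_1\cup_{\Phi_1}\dots\cup X_k\cup_{\Phi_k}H_k.\]
Each block $X_v$ contains $F_v$, $T_v$ and $K_v^*$. By Lemma~\ref{lem:block}(2), surgery on $K_k^*,\dots,K_1^*$ in turn gives $S^3$. Let $K_1,\dots,K_k$ be the dual knots. The once-punctured $F_v$ and $T_v$ are both Seifert surfaces for $K_v$.

We now drill $4k+4$ curves from $M_0$, all missing the $T_v$ and $K_v^*$.
\begin{itemize}
\item Since $e$ is even, each of $H_0$ and $H_k$ is a product $P\times I$ with $\bdry P$ connected. Drill a copy of $\bdry P\times\frac12$, pushed into a boundary collar. It meets every meridional disk, so the result is irreducible with incompressible boundary.
\item On the two sides of each of the $2k+1$ surfaces $\Phi_v$ and $F_v$, drill level curves $\alpha$ and $\beta$ whose distance in the curve complex exceeds $D(2ka+e)$.
\end{itemize}
Call the result $M$. It is irreducible, and the $\Phi_v$ and $F_v$ are $\pi_1$--injective in it. This holds after the first two curves are drilled, by Lemma~\ref{lem:block}. It persists because the other curves are then essential.

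Each drilled curve is the core of an annulus in its level. Let $L\subset S^3$ consist of the $K_v$ and the oriented boundaries of these annuli. The annuli and the punctured tori $T_v$ form a Seifert surface, so
\[|L|=9k+8,\qquad g(L)\le k,\qquad x(L)\le k.\]
The exterior of $L$ is obtained from $M$ by removing the homologically non-trivial curves $K_v^*$ and attaching copies of $(\text{pair of pants})\times S^1$ along incompressible tori. So it is irreducible, and $L$ is non-split.

\medskip
\noindent{\bf The Morse-Novikov number.}
Cut the exterior along the Seifert surface formed by the annuli and the punctured $F_v$. Build the result from $H_0$ through $H_k$. Each handlebody costs $e-1$, and each block costs at most $2a$ by Lemma~\ref{lem:block}(1). Each annulus requires two round $1$--handles, one along each of its edges, and so costs at most $4$. The cut manifold is connected with $R_\pm$ non-empty, so the $0$-- and $3$--handles cancel. Hence
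\begin{equation}\label{eq:MN}
\MN(L)\le 2ka+6a+16(k+1).
\end{equation}

\noindent{\bf The tunnel number.}
Refill each $K_v^*$, and fill one boundary curve of each annulus meridionally. This turns the exterior of $L$ into $M$, so $2\TN(L)\ge j^*(M)$. We claim that
\begin{equation}\label{eq:TN}
j^*(M)\ge k(4a-2).
\end{equation}
We may assume that $j^*(M)<4ka$. If a separating surface is a component of a dividing surface, then the index of the latter is at least the sum of $j^*$ over the two sides. Apply Lemma~\ref{lem:barrier} to $\Phi_0,\dots,\Phi_k$ in turn. Each manifold that arises has $0\le j^*<4ka$ and at most two boundary components that are not tori. So the Heegaard surfaces involved have genus at most $2ka+e$, and the lemma applies. We conclude that $j^*(M)$ is at least the sum of $j^*$ over the $k$ drilled blocks.

Suppose that a drilled block has a Heegaard surface of index less than $4a$. Its genus is then less than $e+2a<2e$, so $\Phi$ and $\Phi'$ lie on opposite sides of it. By duality we may assume that $\Phi\subset R_-$. Lemma~\ref{lem:barrier} gives a dividing surface $F\sqcup G$ of no greater index, in which $G$ has total genus less than $2a$. Refill the drilled curves and apply Lemma~\ref{lem:expensive}: the index is at least $4a-2$. This proves \eqref{eq:TN}.

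\medskip
Choose $k$ so that $4k>(2-\epsilon)(2k+6)$. As $a\to\infty$, the numbers $g(L)$, $x(L)$ and $|L|$ stay bounded. The theorem now follows from \eqref{eq:MN} and \eqref{eq:TN}.
\end{proof}

\section{Further remarks and questions}

\begin{remark}
For fixed $k\ge4$, the links above have bounded genus and a fixed number of components, while $2\TN(L)-\MN(L)\to\infty$. By \eqref{eq:BMG}, $\chi^h$ is unbounded on them. So $\chi^h$ admits no bound in terms of the norm and $b$, and Theorem~\ref{thm:main} cannot be obtained by substituting such a bound into \eqref{eq:BMG}. When $\chi^h$ is known to be close to the norm, \eqref{eq:BMG} remains the stronger inequality.
\end{remark}

\begin{question}
What is the least number that can replace $3$ in Theorems~\ref{thm:main} and~\ref{thm:links}? By Theorem~\ref{thm:examples} it is at least $2$. Allowing one stack for each handle instead of two would give $2$ in our proof.
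\end{question}

\begin{question}
Does every knot in $S^3$ satisfy $2\TN(K)\le\MN(K)+4g(K)$? Our construction needs its extra components to create the barriers.
\end{question}

\end{document}
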